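# Polyadic constacyclic codes under arbitrary equivalence

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chen, Dinh, Fan and Ling determined the integers $m$ for which $\mathbb F_q[X]/(X^n-\lambda)$ is a direct sum of $m$ constacyclic codes permuted cyclically by a multiplier. We solve the problem for every length, with no restriction on how the summands are equivalent. A decomposition into $m$ pairwise equivalent constacyclic codes exists exactly when $m$ divides an explicit integer $N$, and the summands can then be chosen to be permuted by a single isometry. We also give the exact answer for monomial maps with entries in any subgroup containing $\lambda$, and for isometric algebra automorphisms. The main tool is a new invariant of code equivalence.

## 1. Introduction

Let $F=\mathbb F_q$ have characteristic $\ell$, let $\lambda\in F^*$ have order $r$, and put $R=R_n=F[X]/(X^n-\lambda)$. We identify $R$ with $F^n$ by the basis $1,X,\dots,X^{n-1}$. Its ideals are the $\lambda$-constacyclic codes.

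The linear Hamming isometries of $F^n$ are the monomial maps. For a subgroup $U\le F^*$, a monomial map is *$U$-monomial* if its nonzero entries lie in $U$. Two codes are *equivalent* if a monomial map composed with a field automorphism carries one onto the other.

An *$m$-adic splitting given by a linear map $g$* is a decomposition into ideals
$$R=C_0\oplus\dots\oplus C_{m-1},\qquad gC_j=C_{j+1}\quad(j\in\mathbb Z/m).$$
The Type I $m$-adic codes of [2] are the case where $g$ is a *multiplier* $X\mapsto X^s$, with $\gcd(s,rn)=1$ and $s\equiv1\pmod r$. Multipliers are $\langle\lambda\rangle$-monomial algebra automorphisms.

Whenever a prime $p$ is fixed, $\nu_p$ is the $p$-adic valuation and
$$a=\nu_p(n),\qquad \beta=\nu_p(r),\qquad \tau=\nu_p(q-1),\qquad c=\min(a,\tau-\beta).$$

### Known results

Define $M=M(q,n,r)$ by $\nu_p(M)=0$ if $p\nmid\gcd(n,r)$, and otherwise by
$$\nu_p(M)=\begin{cases}c,& p\text{ odd or }\beta\ge2,\\ \max(c-1,1),&p=2,\ \beta=1,\ \tau\ge2,\\ \min(a,\nu_2(q+1))-1,&p=2,\ \beta=\tau=1.\end{cases}$$

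**Theorem 0** (Chen–Dinh–Fan–Ling [2]). *If $\gcd(n,q)=1$, some multiplier gives an $m$-adic splitting if and only if $m\mid M$.*

The case $m=2$ was treated earlier by Blackford [1]. The later extensions known to me concern $m=2$. Fan and Zhang treated repeated-root codes in [4]. In [5] they treated cyclic codes under algebra isometries $X\mapsto zX^s$. Dastbasteh and Lisoněk [3] found monomial equivalences that do not come from such maps, and used them to exhibit a ternary isodual cyclic code of length $8$ that the method of [5] misses. (Type II splittings [6], which omit a fixed summand, are a different problem.)

Thus Theorem 0 does not decide when $R$ is a direct sum of $m$ equivalent constacyclic codes.

### New results

Put
$$N_0=\gcd\Big(n,\frac{q-1}{r}\Big),\qquad N=\operatorname{lcm}(M,N_0).$$
Explicitly,
$$N=\begin{cases}2^{\min(\nu_2(n),\,\nu_2(q+1))-1}\,N_0,& q\equiv3\ (\mathrm{mod}\ 4)\text{ and }n,r\text{ both even},\\ N_0,&\text{otherwise.}\end{cases}$$

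**Theorem 1.** *Let $n\ge1$ be arbitrary and let $\lambda\in U\le F^*$. Some $U$-monomial map gives an $m$-adic splitting of $R$ if and only if $m$ divides*
$$M_U=\operatorname{lcm}\big(M,\gcd(N_0,|U|)\big).$$

We have $M_{\langle\lambda\rangle}=M$. So the nonexistence half of Theorem 0 extends from multipliers to all $r^n\,n!$ monomial maps with entries in $\langle\lambda\rangle$. At the other extreme, $M_{F^*}=N$.

The main result drops the requirement that one map permute the summands.

**Theorem 2.**

(a) *For every $n\ge1$, the ring $R$ is a direct sum of $m$ pairwise equivalent $\lambda$-constacyclic codes if and only if $m\mid N$.*

(b) *Let $\gcd(n,q)=1$ and $1\le w\le m$. There are $m$ pairwise equivalent $\lambda$-constacyclic codes, not necessarily distinct, whose check polynomials have product $(X^n-\lambda)^w$ if and only if $m\mid wN$.*

This does not follow from counting degrees. Over $\mathbb F_7$, the polynomial $X^8-1$ is a product of four quadratics, but $N=2$.

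The proof rests on the following invariant. Suppose $\gcd(n,q)=1$. The *check set* $S$ of a $\lambda$-constacyclic code $C$ is the set of roots of its check polynomial. For $d\mid n$ and $\psi^d=\lambda$, put
$$\mu_{C,d}(\psi)=\#\{\theta\in S:\theta^{n/d}=\psi\}.$$
The multiset of these $d$ integers is the *$d$-profile* of $C$. For a cyclic code, with $S$ viewed as a subset of $\mathbb Z/n$, it lists how many elements of $S$ lie in each residue class modulo $d$.

**Theorem 3.** *Let $\gcd(n,q)=1$. Equivalent constacyclic codes of length $n$, possibly with different shift constants, have the same $d$-profile for every prime power $d\mid n$.*

Finally, we extend the existence problem of [5] to all $m$ and $\lambda$. Put $D=\gcd(n,q-1)$.

**Theorem 4.** *Let $\gcd(n,q)=1$. Some monomial $F$-algebra automorphism of $R$ gives an $m$-adic splitting if and only if $m$ divides*
$$A=\operatorname{lcm}\Big(M,\ \frac{D}{\gcd(D,\,n/N_0)}\Big).$$

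We have $M\mid A\mid N$. The ratio $N/M$ is unbounded: for $r=1$ and $n=q-1$ it equals $q-1$. Here are some values.

| $(q,n,r)$ | multipliers: $M$ | algebra isometries: $A$ | any equivalence: $N$ |
|---|---|---|---|
| $(4,9,1)$ | 1 | 1 | 3 |
| $(19,27,1)$ | 1 | 3 | 9 |
| $(17,32,2)$ | 4 | 4 | 8 |
| $(7,8,2)$ | 4 | 4 | 4 |

The constructions are short, and most of the work is in the nonexistence statements. Lemma 10 is a monomial version of an argument of Muzychuk [10] for permutation equivalence. Passing to a shortest orbit of a Sylow subgroup is an idea from the theory of self-complementary vertex-transitive graphs [8, 7]. The cancellation in §2.1 goes back to Slepian [12].

Theorems 2 and 3 use one result of Muzychuk [9], stated in §4, which depends on the classification of finite simple groups. Theorems 1 and 4 do not use it.

## 2. Preliminaries

### 2.1. Reduction to $\gcd(n,q)=1$

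Write $n=Ln_0$, where $L$ is a power of $\ell$ and $\ell\nmid n_0$. The numbers $M$ and $N_0$ are the same for $n$ and $n_0$.

Factor $Y^{n_0}-\lambda=\prod f_i(Y)$ into distinct irreducibles. The $f_i(X^L)$ are pairwise coprime, and each is a power of an irreducible polynomial. Hence the ideals of $R_n$ that are direct summands are exactly
$$C^{(L)}=\bigoplus_{i=0}^{L-1}X^i\{f(X^L):f\in C\},\qquad C\text{ an ideal of }R_{n_0}.$$
The code $C^{(L)}$ consists of $L$ copies of $C$ on disjoint coordinate sets. Moreover, $R_n=\bigoplus C_j^{(L)}$ if and only if $R_{n_0}=\bigoplus C_j$.

Consider any tuple of codes on a common coordinate set. The subsets of coordinates whose coordinate projection maps every code of the tuple into itself form a Boolean algebra. Its atoms decompose the tuple canonically into indecomposable tuples. Two tuples are $U$-monomially isomorphic exactly when their components have the same multiset of $U$-monomial isomorphism types. Taking $L$ copies multiplies every multiplicity by $L$. So two tuples are isomorphic if and only if their $L$-fold copies are.

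Apply this to the tuples $(C_0,\dots,C_{m-1})$ and $(C_1,\dots,C_{m-1},C_0)$. Apply it also to the single codes $\sigma(C_i)$ and $C_j$, for $\sigma\in\operatorname{Aut}F$. This reduces Theorems 1 and 2(a) to length $n_0$.

**From now on, $\gcd(n,q)=1$.**

### 2.2. A dimension bound

Let $\Theta$ be the set of roots of $X^n-\lambda$. Check sets are the unions of *$q$-orbits*, that is, orbits of $\theta\mapsto\theta^q$ on $\Theta$. The dimension of a code is the size of its check set.

Let $T$ be multiplication by $X$. It is monomial, induces an $n$-cycle on the coordinates, and has squarefree characteristic polynomial. Each ideal $C$ therefore has a unique $T$-invariant complement. Let $E_C$ be the projection onto $C$ along that complement.

For $p\mid q-1$ we use the standard formulas
$$\operatorname{ord}_{p^i}(q)=\begin{cases}p^{\max(i-\tau,\,0)},&p\text{ odd or }\tau\ge2,\\ 2^{\max(i-\nu_2(q+1),\,1)},&p=2,\ \tau=1,\ i\ge2.\end{cases}\tag{1}$$
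In the first case, $q$ generates the image of $1+p^\tau\mathbb Z$ modulo $p^i$.

**Lemma 5.** *If $p\mid\gcd(n,r)$, the dimension $k$ of any ideal satisfies $\nu_p(k)\ge a-\nu_p(N)$.*

*Proof.* The order of each $\theta\in\Theta$ has $p$-part $p^{a+\beta}$. So every $q$-orbit has length divisible by $\operatorname{ord}_{p^{a+\beta}}(q)$. By (1), this number is $p^{a-\nu_p(N)}$. ∎

Call $p$ *exceptional* if $p=2$, $\beta=1$ and $c\ge2$. In that case $\nu_2(M)=c-1$ and $\nu_2(N)=c$. For every other prime $p\mid\gcd(n,r)$, the definitions give $\nu_p(M)=\nu_p(N)$.

### 2.3. Lifting to characteristic zero

Choose a finite field $F'\supseteq F$ containing all $n(q-1)$-th roots of unity. Let $K$ be the unramified extension of $\mathbb Q_\ell$ with residue field $F'$. The Teichmüller lift $x\mapsto[x]$, with $[0]=0$, is multiplicative.

Using this lift, we regard $F'^*$ as a subgroup of $K^*$, and monomial matrices over $F$ as monomial matrices over $K$. This respects products.

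Over $K$, the matrix $T$ has the simple eigenvalues $\theta\in\Theta$, with eigenvectors $u_\theta=\sum_{i=0}^{n-1}\theta^{-i}X^i$. For a code $C$ with check set $S$, the spectral projection of $T$ belonging to $S$ is
$$\widehat E_C=\frac1n\sum_{\theta\in S}\sum_{i=0}^{n-1}\theta^{-i}T^i\in \operatorname{Mat}_n(K).\tag{2}$$

**Lemma 6.** *Let $C,C'$ be constacyclic, possibly with different constants, and let $g$ be monomial. If $gE_Cg^{-1}=E_{C'}$, then $g\widehat E_Cg^{-1}=\widehat E_{C'}$.*

*Proof.* Write $[E]$ for the entrywise lift of a matrix $E$. Multiplicativity gives $[hEh^{-1}]=h[E]h^{-1}$ for every monomial $h$.

In particular, $[E_C]$ commutes with $T$, so each $u_\theta$ is an eigenvector of $[E_C]$. Its eigenvalue is integral. Modulo $\ell$ it equals $1$ if $\theta\in S$, and $0$ otherwise.

Thus $[E_C]$ is diagonalizable, and $\widehat E_C$ is its spectral projection for the eigenvalues that are units. The same holds for $C'$. Since $g[E_C]g^{-1}=[E_{C'}]$, the lemma follows. ∎

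Write $B|_\Delta$ for the principal submatrix of $B$ on a set $\Delta$ of coordinates.

**Lemma 7.** *Let $d\mid n$, and let $\Delta$ be an orbit of $T^{n/d}$ on the coordinates. On $K^\Delta$, the map $T^{n/d}$ has the $d$ simple eigenvalues $\psi$ with $\psi^d=\lambda$. The matrix $\frac nd\widehat E_C|_\Delta$ acts on the $\psi$-eigenline as the integer $\mu_{C,d}(\psi)$.*

*Proof.* The characteristic polynomial of $T^{n/d}$ on $K^\Delta$ is $Y^d-\lambda$. We have $T^i|_\Delta=0$ unless $n/d$ divides $i$. By (2), the scalar in question is therefore
$$\sum_{\theta\in S}\frac1d\sum_{i=0}^{d-1}\big(\psi/\theta^{n/d}\big)^i=\mu_{C,d}(\psi).\qquad∎$$

### 2.4. A common orbit

**Lemma 8.** *Let $P\le\operatorname{Sym}(n)$ be a $p$-group. Suppose that the set $\mathcal C$ of $n$-cycles $\rho$ with $\rho^{n/p^a}\in P$ is nonempty. For each $0\le b\le a$ there is a set $\Delta_b$ that is an orbit of $\rho^{n/p^b}$ for every $\rho\in\mathcal C$. Moreover, $\Delta_a$ is a $P$-orbit.*

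*Proof.* Every $P$-orbit has $p$-power length at least $p^a$. Since $p^{a+1}\nmid n$, some orbit $\Delta_a$ has length exactly $p^a$. For each $\rho\in\mathcal C$, the group $\langle\rho^{n/p^a}\rangle$ acts regularly on it.

Take $x\in\Delta_a$ and a subgroup $H$ with $P_x\le H\le P$ and $|H:P_x|=p^b$. Then $\Delta_b=Hx$ is a block of size $p^b$ for $P$ on $\Delta_a$. Its stabilizer in the regular group $\langle\rho^{n/p^a}\rangle$ is transitive on it and has order $p^b$. That stabilizer is therefore $\langle\rho^{n/p^b}\rangle$. ∎

## 3. Proof of Theorem 1

### 3.1. Existence

Suppose $n=n_1n_2$ with $\gcd(n_1,n_2)=1$. Then $X^i\otimes X^j\mapsto X^{n_2i+n_1j}$ is a $\langle\lambda\rangle$-monomial algebra isomorphism $R_{n_1}\otimes R_{n_2}\to R_n$.

Let $(C_j)$ and $(C'_j)$ be $m_1$-adic and $m_2$-adic splittings of the two factors, given by $g_1$ and $g_2$. Since $m_i\mid n_i$, the integers $m_1,m_2$ are coprime. Hence $(C_j\otimes C'_j)_{j\in\mathbb Z/m_1m_2}$ is an $m_1m_2$-adic splitting given by $g_1\otimes g_2$.

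The number $\nu_p(M_U)$ depends on $n$ only through $\nu_p(n)$, so we may assume that $n$ is a prime power. Then $m\mid M_U$ means that $m\mid M$ or $m\mid\gcd(N_0,|U|)$. The first case is covered by Theorem 0.

In the second case, $\lambda=\alpha^m$ for some $\alpha\in F^*$, and $U$ contains a primitive $m$-th root of unity $\zeta$. Put $k=n/m$ and
$$C_j=\ker(T^k-\alpha\zeta^j),\qquad gX^i=\zeta^{-\lfloor i/k\rfloor}X^i\quad(0\le i<n).$$
Since $X^n-\lambda=\prod_j(X^k-\alpha\zeta^j)$, we have $R=\bigoplus C_j$. Also $T^kg=\zeta\, gT^k$, so $gC_j=C_{j+1}$.

### 3.2. Nonexistence

Let $(C_j)$ be an $m$-adic splitting given by a $U$-monomial map. Fix a prime $p\mid m$; then $p\mid n$. Write $m_p$ for the $p$-part of $m$, and put $n'=n/p^a$. Let $U_p$ be the Sylow $p$-subgroup of $U$, of order $p^e$. We show that $m_p\mid M_U$.

Let $G$ be the group of $U$-monomial maps $h$ for which there is $\iota(h)\in\mathbb Z/m$ with $hC_j=C_{j+\iota(h)}$ for all $j$. The homomorphism $\iota:G\to\mathbb Z/m$ is onto. Since $E_{C_j}$ is the projection along the other summands, $hE_{C_j}h^{-1}=E_{C_{j+\iota(h)}}$.

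Choose $\gamma\in\langle\lambda\rangle$ such that $\gamma^{p^a}$ is the prime-to-$p$ part of $\lambda$, and put $t=\gamma^{-1}T^{n'}$. Then $t^{p^a}$ is a scalar of order $p^\beta$, so $t$ is a $p$-element of $\ker\iota$.

Let $P$ be a Sylow $p$-subgroup of $G$ containing $t$, and put $P_0=P\cap\ker\iota$. Then $P/P_0\cong\iota(P)$ is cyclic of order $m_p$.

By Lemma 8, some $t$-orbit $\Delta$ of coordinates is also a $P$-orbit. Let $W=K^\Delta$. Choose a coordinate vector $v_0\in W$, and use the basis $v_i=t^iv_0$ for $0\le i<p^a$.

In this basis, the nonzero entries of every $h\in P$ lie in $U_p$. Indeed, if $hv_i=zv_{i'}$, then $z\in U$ is an eigenvalue of the $p$-element $t^{-i'}ht^i$.

Put $B_j=n'\widehat E_{C_j}|_\Delta$. By Lemmas 6 and 7,
$$hB_jh^{-1}=B_{j+\iota(h)}\quad(h\in P),\qquad \sum_jB_j=n'I,$$
and $B_j$ acts on the $\psi$-eigenline of $t$ as the integer $\mu_{C_j,p^a}(\gamma\psi)$. This integer is unchanged by $\psi\mapsto\psi^q$.

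Each joint eigenspace of the $B_j$ is labelled by an integer vector, indexed by $\mathbb Z/m$, whose entries sum to $n'$. The group $P$ permutes these spaces by cyclically shifting the labels. A label fixed by a shift of order $p$ would have sum divisible by $p$, whereas $p\nmid n'$. Therefore
$$P/P_0\ \text{ permutes the joint eigenspaces of the }B_j\text{ freely.}\tag{3}$$

**Case 1: $p\nmid r$.** Here $\nu_p(M_U)=\min(a,e)$, so it suffices to prove $m_p\le p^e$.

The map $t$ permutes the $v_i$ cyclically. Its fixed vector $v=\sum v_i$ lies in a joint eigenspace. If $e=0$, then $P$ fixes $v$, and (3) gives $m_p=1$.

Suppose $e\ge1$. Let $Z$ be the span of $P_0v$, and put $\delta=\dim Z$. The space $Z$ lies in one joint eigenspace. By (3), the sum of the $m_p$ spaces $hZ$, for $h\in P/P_0$, is direct.

Each $hZ$ is $t$-invariant, because $t\in P_0\trianglelefteq P$. It is spanned by vectors with coordinates in $U_p$. So the characteristic polynomial of $t$ on $hZ$ has coefficients in the cyclotomic field $\mathbb Q(U_p)\subset K$.

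On the direct sum, $t$ has $m_p\delta$ distinct eigenvalues, all $p$-power roots of unity. Let $p^i$ be the largest order among them. Then $m_p\delta\le p^i$. A root of order $p^i$ has degree at least $p^{i-e}$ over $\mathbb Q(U_p)$, so $p^{i-e}\le\delta$. Hence $m_p\le p^e$.

**Case 2: $p\mid r$.** Lemma 5 with $k=n/m$ gives $m_p\mid N$. This proves $m_p\mid M_U$ unless $p=2$ is exceptional and $e<c$. In that case we must exclude $m_2=2^c$, so assume that it holds.

The eigenvalues of $t$ on $W$ are the primitive $2^{a+1}$-th roots of unity. By (1), their $q$-orbits are the fibres of $\psi\mapsto\psi^{2^{a-c}}$. So each joint eigenspace is a sum of eigenspaces of $y=t^{2^{a-c}}$.

The map $y$ has exactly $2^c$ eigenspaces. By (3), these are precisely the joint eigenspaces, and a generator $h$ of $P$ modulo $P_0$ permutes them in a single cycle.

The map $h^{-1}yh$ is scalar on each eigenspace of $y$, so it is a polynomial in $y$ of degree less than $2^c$. It is also $U_p$-monomial. Applying it to $v_0$ shows that $h^{-1}yh=zy^s$ on $W$, for some $s$ and some $z\in U_p$. Thus $\xi\mapsto z\xi^s$ permutes the primitive $2^{c+1}$-th roots of unity in a single cycle.

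In terms of exponents, this is a map $x\mapsto sx+b$ on the odd residues modulo $2^{c+1}$. Since $e<c$, we have $4\mid b$, and hence $s$ is odd. The square of the map is
$$x\mapsto s^2x+(s+1)b\equiv x\pmod 8.$$
So a cycle meets at most two of the four odd classes modulo $8$. As $c+1\ge3$, this is a contradiction. Theorem 1 is proved. ∎

## 4. Proof of Theorem 3

We use the following published result.

**Theorem 9** (Muzychuk [9, Theorem 1.8]; see also [11]). *Every permutation group $\Gamma\le\operatorname{Sym}(n)$ has a solvable subgroup that contains a $\Gamma$-conjugate of every regular cyclic subgroup of $\Gamma$.*

In particular, given two $n$-cycles in $\Gamma$, the first generates a solvable group together with a suitable $\Gamma$-conjugate of the second.

**Lemma 10.** *Let $C,C'$ be monomially equivalent constacyclic codes, with shift operators $T,T'$. Then $gE_Cg^{-1}=E_{C'}$ for some monomial $g$.*

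*Proof.* Choose a monomial $g$ with $gC=C'$. The monomial automorphism group $\Gamma$ of $C$ contains $T$ and $T_1=g^{-1}T'g$. Replacing $g$ by $gh$, with $h\in\Gamma$, replaces $T_1$ by $h^{-1}T_1h$.

Apply Theorem 9 to the image of $\Gamma$ in $\operatorname{Sym}(n)$. We may then assume that $H=\langle T,T_1\rangle$ has solvable image. The kernel consists of diagonal matrices, so $H$ is solvable.

The orders of $T$ and $T_1$ divide $n(q-1)$, so they are prime to $\ell$. By Hall's theorem, after a further conjugation of $T_1$ in $H$, both lie in one subgroup of $H$ of order prime to $\ell$.

By Maschke's theorem, $C$ has a complement $V$ invariant under both $T$ and $T_1$. Then $V$ is the unique $T$-invariant complement of $C$, and $gV$ is the unique $T'$-invariant complement of $C'$. Hence $gE_Cg^{-1}=E_{C'}$. ∎

*Proof of Theorem 3.* An automorphism $\sigma$ of $F$, extended to $F'$, maps the check set of $C$ onto that of the $\sigma(\lambda)$-constacyclic code $\sigma(C)$. It preserves all profiles. So we may assume that $C$ and $C'$ are monomially equivalent.

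Take $g$ as in Lemma 10, and let $d=p^b$. The group of monomial maps commuting with $E_C$ contains $T$ and $T_1=g^{-1}T'g$. We may replace $g$ by $gh$ for any $h$ in this group. By Sylow's theorem, we can thus arrange that the permutations induced by $T^{n/p^a}$ and $T_1^{n/p^a}$ lie in a common $p$-group.

By Lemma 8, $T^{n/d}$ and $T_1^{n/d}$ have a common orbit $\Delta$ on the coordinates. Its image $\Delta'$ under $g$ is an orbit of $(T')^{n/d}$. By Lemma 6, the matrices
$$\tfrac nd\widehat E_C|_\Delta\qquad\text{and}\qquad\tfrac nd\widehat E_{C'}|_{\Delta'}$$
are similar. By Lemma 7, their spectra are the $d$-profiles of $C$ and $C'$. Since $K$ has characteristic zero, the profiles agree as multisets of integers. ∎

## 5. Proof of Theorem 2

By §2.1, part (a) follows from the case $w=1$ of part (b).

**Existence.** Suppose $m\mid wN$. Put $u=\gcd(m,w)$, $m'=m/u$ and $w'=w/u$. Then $m'\mid N$, so Theorem 1 provides an $m'$-adic splitting $(C_j)$ given by a monomial map. The $m'$ codes $C_j\oplus\dots\oplus C_{j+w'-1}$ are pairwise equivalent. Take each of them $u$ times.

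**Nonexistence.** Let $C_1,\dots,C_m$ be pairwise equivalent, of dimension $k$, with each $\theta\in\Theta$ lying in exactly $w$ of the check sets. Then $mk=wn$, so we must prove $n\mid kN$. That is, we must show
$$\nu_p(k)\ge a-\nu_p(N)\qquad\text{for every prime }p\mid n.$$
For $p\mid r$ this is Lemma 5. Assume $p\nmid r$. Then $\nu_p(N)=\min(a,\tau)$. So we may assume $a>\tau$, and we must show that $p^{a-\tau}\mid k$.

For $0\le b\le a$, let $\lambda_b$ be the unique $p^b$-th root of $\lambda$ in $\langle\lambda\rangle$. For $\xi^{p^b}=1$, put
$$\mu_j^b(\xi)=\mu_{C_j,p^b}(\lambda_b\xi),\qquad f_j(b)=\mu_j^b(1).$$
We use three facts.

1. $\mu_j^b(\xi^q)=\mu_j^b(\xi)$, and $\sum_\xi\mu_j^b(\xi)=k$.
2. The multiset of values of $\mu_j^b$ is independent of $j$, by Theorem 3.
3. The average of $f_j(b)$ over $j$ is $k/p^b$, because $\sum_jf_j(b)=wn/p^b$.

**Case 1: $\tau=0$.** Let $o=\operatorname{ord}_p(q)>1$. Every $q$-orbit of nontrivial $p^a$-th roots of unity has length divisible by $o$. By fact 1, $f_j(a)$ is the unique value of $\mu_j^a$ whose number of occurrences is not divisible by $o$. By fact 2 it is independent of $j$, and by fact 3 it equals $k/p^a$. Hence $p^a\mid k$.

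**Case 2: $\tau\ge1$, and $p$ is odd or $\tau\ge2$.** Put $o=p^{a-\tau}$. If $\theta^{n/p}=\lambda_1\xi$ with $\xi\ne1$, then the order of $\theta$ has $p$-part $p^a$. By (1), its $q$-orbit has length divisible by $o$. Since $\lambda_1\xi\in F$, the set of such $\theta$ is a union of $q$-orbits. Therefore
$$o\mid\mu_j^1(\xi)\quad(\xi\neq1),\qquad f_j(1)\equiv k\pmod o.$$

Suppose $o\nmid k$. Then $f_j(1)$ is the only value of $\mu_j^1$ not divisible by $o$. It is thus independent of $j$, and so equals $k/p$. Now $o$ divides $k-k/p=(p-1)k/p$. Hence $o\mid k$, a contradiction.

**Case 3: $p=2$ and $\tau=1$.** For $1\le b\le a$, put $f'_j(b)=\mu_j^b(-1)$. Since $\lambda_b^2=\lambda_{b-1}$,
$$f_j(b)+f'_j(b)=f_j(b-1),\qquad f_j(0)=k.\tag{4}$$

As $q\equiv3\pmod4$, the $q$-orbit of any $2$-power root of unity other than $\pm1$ has even length. So if $f_j(b)\ne f'_j(b)$, these two numbers are exactly the values that $\mu_j^b$ takes an odd number of times. If $f_j(b)=f'_j(b)$, there are no such values, and we call $b$ *balanced*. By fact 2, being balanced does not depend on $j$.

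If every $b$ is balanced, then (4) gives $2^a\mid k$.

Otherwise, let $b$ be the largest unbalanced index. The set $\{f_j(b),f'_j(b)\}=\{x,y\}$, with $x\ne y$, is independent of $j$. By (4) and fact 3,
$$x+y=f_j(b-1)=k/2^{b-1}.$$
By fact 3 again, the average of $f_j(b)$ is $(x+y)/2$. So each of $x$ and $y$ occurs as $f_j(b)$ for some $j$.

All larger indices are balanced, so $f_j(b)=2^{a-b}f_j(a)$. Thus $2^{a-b}$ divides both $x$ and $y$. It follows that $2^{a-1}$ divides $k=2^{b-1}(x+y)$. Theorem 2 is proved. ∎

## 6. Proof of Theorem 4

A monomial algebra automorphism has the form $X\mapsto zX^s$, where $z\in F^*$ and $\varphi(\theta)=z\theta^s$ permutes $\Theta$. It acts on check sets by $\varphi^{-1}$. So it gives an $m$-adic splitting exactly when $m$ divides the length of every cycle of $\varphi$ on the set of $q$-orbits.

**Existence.** The tensor construction of §3.1 preserves algebra automorphisms. Together with Theorem 0, it reduces the claim to the case $m\mid D/\gcd(D,n/N_0)$.

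Take $s=1$ and $z$ of order $D$. The polynomial $Y^{N_0}-\lambda$ splits over $F$, so $\theta^{n/N_0}\in F$ for every $\theta\in\Theta$. If $z^i\theta$ lies in the $q$-orbit of $\theta$, it follows that $z^{in/N_0}=1$. Hence $m\mid i$, as required.

**Nonexistence.** Suppose $\varphi$ gives an $m$-adic splitting, and fix a prime $p\mid m$. Theorem 1 gives $m\mid N$, so $p\mid q-1$. We have $\nu_p(A)=\nu_p(N)$ unless $a>\tau$ and either $\beta=0$ or $p$ is exceptional. Only these two cases remain.

The set $\Theta$ is a coset of the group of $n$-th roots of unity. It is therefore the product of its primary components $\Theta_\pi$, for $\pi$ prime. Both $\varphi$ and the $q$-th power map act componentwise.

For each $\pi\ne p$, choose $\theta_\pi\in\Theta_\pi$ whose orbits under these two maps have lengths prime to $p$. If $\pi\nmid q-1$, take $\theta_\pi=1$. If $\pi\mid q-1$, all $q$-orbits have $\pi$-power length, and some $\varphi$-orbit has length prime to $p$ because $p\nmid|\Theta_\pi|$. Let $L$ be the least common multiple of the orbit lengths of the chosen elements, so $p\nmid L$.

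Suppose $x\in\Theta_p$ satisfies $\varphi^i(x)=x^{q^j}$ with $i\geq 1$. Then $\theta=x\prod_{\pi\ne p}\theta_\pi$ satisfies $\varphi^{iL}(\theta)=\theta^{q^{jL}}$. Hence
$$\nu_p(m)\le\nu_p(i)\quad\text{whenever }\varphi^i\text{ fixes a }q\text{-orbit in }\Theta_p.\tag{5}$$

We also use an elementary fact. If the coefficients of an integer affine map agree with those of the identity modulo $p^j$, where $j\ge1$, then those of its $p$-th iterate agree with them modulo $p^{j+1}$.

*Suppose $\beta=0$ and $a>\tau$.* Identify $\Theta_p$ with $\mathbb Z/p^a$. Then $\varphi(x)=sx+b$ with $p^{a-\tau}\mid b$. By (5), $\varphi$ has no fixed point. So $b\not\equiv0\pmod{p^a}$ and
$$\nu_p(s-1)>\nu_p(b)\ge a-\tau.$$
Put $i=\max(2\tau-a,0)=\nu_p(A)$. Then $\varphi^{p^i}(1)\equiv1\pmod{p^\tau}$.

If $p$ is odd or $\tau\ge2$, this element lies in the $q$-orbit of $1$, so $\nu_p(m)\le i$. If $p=2$ and $\tau=1$, then $\varphi(x)=x+2^{a-1}$. This map fixes the $q$-orbit of $2^{a-2}$, contrary to (5).

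*Suppose $p=2$ is exceptional and $a>\tau$.* Identify $\Theta_2$ with the odd residues modulo $2^{a+1}$. The $q$-orbits are the odd classes modulo $2^{c+1}$. We have $\varphi(x)=sx+b$ with $s$ odd and $2^{a+1-\tau}\mid b$, so $4\mid b$.

The coefficients of $\varphi^2$ agree with those of the identity modulo $8$. Hence $\varphi^{2^{c-1}}$ is the identity modulo $2^{c+1}$. By (5), $\nu_2(m)\le c-1=\nu_2(M)\le\nu_2(A)$. ∎
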